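\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Essential Information on the Nishimori Line:\\ Strict Inequalities and Applications to the Toric Code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimal decoding of the toric code under independent bit flips is an inference problem whose posterior is the two-dimensional $\pm J$ Ising model on the Nishimori line. We prove that every essential local change in the information available to the decoder strictly moves the threshold. This is a counterpart of the Aizenman--Grimmett theorem on enhancements of percolation. We also show that the difference between two local syndromes is always essential. It follows that every finite-range pre-decoder that merges two local syndromes, for instance by erasing isolated pairs of defects, has a strictly suboptimal threshold, whatever global decoder is run after it. In place of the pivotal edges of percolation, the proof uses a two-replica expansion in which a single term can be isolated.
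\end{abstract}

\section{Introduction}

This paper studies how the threshold of an inference problem on a lattice responds to local changes in what is observed. Let $E_L$ be the edge set of the torus $(\Z/L\Z)^2$. The {\it syndrome} of $y\in\{\pm1\}^{E_L}$ is the function on faces
$$
\partial y(f)=\prod_{e\in f}y_e\ ,
$$
and a face with $\partial y(f)=-1$ is a {\it defect}. Configurations are multiplied edge by edge. We call $y$ {\it flat} if it has no defect. A flat configuration has a class $\hol(y)\in\{\pm1\}^2$, given by its products along a horizontal and a vertical circle.

The {\it error} $\eta$ has independent coordinates with $\prob(\eta_e=-1)=p<1/2$. A {\it decoder} $D$ assigns to each syndrome $\xi$ a configuration $D(\xi)$ with that syndrome, and it fails if
$$
\hol\big(\eta\, D(\partial\eta)\big)\neq(1,1)\ .
$$
This is Kitaev's toric code \cite{kitaev} with independent bit flips and perfect measurements. Write $\eps_L(D,p)$ for the probability of failure and $\eps_L(p)$ for its minimum over $D$. The optimal threshold $p_c$ is the supremum of the $p$ for which $\eps_L(p)\to0$. The threshold of a sequence of decoders is defined in the same way. Dennis, Kitaev, Landahl and Preskill \cite{DKLP} proved that $p_c>0$ and related the problem to the $\pm J$ Ising model on the Nishimori line \cite{nishimori}. Numerically, $p_c\approx0.109$ \cite{HPP}.

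Many decoders begin with a local step, which corrects the easy parts of the syndrome and passes only the remainder to a global algorithm \cite{BH,MPT,SBB,CGSPG}. This step discards information. The question is whether it must cost something in threshold, or whether a well-designed local step followed by the best global algorithm can still reach $p_c$. Simulations do not decide this. A local step can lower the threshold of a given global algorithm \cite{SBB}, but it can also raise it \cite{MPT}, and a loss confined to rare patterns would be too small to see.

In percolation, questions of this kind are answered by the method of Menshikov \cite{menshikov} and of Aizenman and Grimmett \cite{AG}. One differentiates a connection probability with respect to two parameters, and compares the derivatives by rerouting open paths near a pivotal site. The method extends to ferromagnets \cite{BGK}, although the rerouting is delicate even for percolation \cite{BBR}. On the Nishimori line there are weak monotonicity statements \cite{MNC} and one-sided comparisons with percolation \cite{AB,PW}. Pei \cite{pei} has recently compared the phase boundary at different temperatures for specially constructed coupling laws. We do not know of a published general strict inequality. The obstacle is that information does not travel along a path. It is a signed sum over many paths, and contributions can cancel. With $\pm J$ couplings, no local change of the data makes an edge absent or rigid.

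Our main result, Theorem \ref{thm:main}, is an enhancement theorem for this setting. It says that any essential local information is worth at least a fixed amount of noise on every edge, uniformly in $L$. We keep the two-parameter scheme of \cite{AG}. The new ingredient is Proposition \ref{prop:transmission}, which shows that cancellation cannot occur for all local data at once.

The second result, Theorem \ref{thm:syndrome}, shows that the difference between two local syndromes is always essential. Together the two theorems answer the question above: a local step that merges even one pair of local syndromes strictly lowers the threshold. They also show that any periodic loss of qubits strictly lowers it, and that any periodic heralding of errors strictly raises it.

The gaps we obtain are not explicit. We treat the square lattice with perfect measurements only. The results say nothing about a decoder that keeps all local information and uses it imperfectly, such as the Bayes decoder at a wrong temperature.

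Section \ref{sec:framework} gives the definitions and the precise statements, and Section \ref{sec:decoders} applies them to decoders. Proposition \ref{prop:transmission} is proved in Section \ref{sec:annulus}. The main theorem is deduced from it in Section \ref{sec:differential}. Section \ref{sec:likelihood} proves Theorem \ref{thm:syndrome} and ends with a lattice on which the conclusion fails.

\subsection{Local Experiments and Essential Information}
\label{sec:framework}

We first restate decoding as an inference problem. Let $z$ be a uniformly random flat configuration, independent of $\eta$, and let $Y=z\eta$. With
$$
t=1-2p\ ,\qquad \kappa=\frac{1+t}{1-t}=\frac{1-p}{p}\ ,
$$
we have $\prob(Y_e=y\mid z)=(1+tyz_e)/2$. A decoder $D$ gives the estimate
\begin{equation}
\label{eqn:estimate}
\hat h(Y)=\hol\big(Y\,D(\partial Y)\big)
\end{equation}
of $\hol(z)$, and this estimate is wrong exactly when $D$ fails. The law of $\eta$ given $Y$ is its law given $\partial\eta$. Hence $\eps_L(p)$ is the smallest probability of error in guessing $\hol(z)$ from $Y$.

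For a rectangle $R$ of vertices, $E(R)$ is the set of edges with both ends in $R$, and $\partial R$ is the set of vertices of its boundary cycle. On $E(R)$ we can write $z_{vv'}=\sigma_v\sigma_{v'}$ for spins $\sigma\in\{\pm1\}^R$. These are unique up to a global sign, which we choose at random. We write $\sigma_e=\sigma_v\sigma_{v'}$ for $e=vv'$, $\sigma_T=\prod_{v\in T}\sigma_v$ for a set $T$ of vertices, and $\sigma^v$ for $\sigma$ with the spin at $v$ reversed. A function of the spins is {\it even} if it is invariant under $\sigma\mapsto-\sigma$.

Fix an integer $r\geq1$ and call $C=[-r,r]^2$ the {\it cell}.

\begin{df}
A local experiment consists of an output $X$ with values in a finite set, drawn from the restriction of $(z,\eta)$ to $E(C)$ by a kernel that does not depend on $p$, and of a function $\psi$ on this set. The boundary likelihood of a value $x$ is
$$
\ell_x(u)=\prob\big(X=x\ \big|\ \sigma|_{\partial C}=u\big)\ ,\qquad u\in\{\pm1\}^{\partial C}\ .
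$$
The experiment is essential at $p$ if there are $x_1,x_2$ with $\psi(x_1)=\psi(x_2)$ such that $\ell_{x_1}$ and $\ell_{x_2}$ are linearly independent.
\end{df}

Thus an experiment is essential when $X$ says more about the boundary spins of the cell than $\psi(X)$ does.

A set $\mathcal N$ of vertices of the torus is an {\it $n$-net} if its points are at $\ell^\infty$-distance at least $n+r+3$ from each other, and every edge lies in $E(v+[-n,n]^2)$ for some $v\in\mathcal N$. Run the experiment in each cell $v+C$, $v\in\mathcal N$, independently given $(z,\eta)$, and call the outputs $X_v$. The {\it fine} observer sees every $X_v$, and the {\it coarse} observer sees every $\psi(X_v)$. Both see $Y_e$ for all edges outside the cells. Let $\eps_L^{\rm fine}(p)$ and $\eps_L^{\rm coarse}(p)$ be their smallest probabilities of error in guessing $\hol(z)$.

\begin{thm}
\label{thm:main}
Let $I\subset(0,1/2)$ be a compact interval, and consider a local experiment that is essential at every $p$ in a neighborhood of $I$. For each $n\geq r+7$ there is $\delta>0$ such that, for all $L\geq4n$, all $n$-nets and all $p\in I$,
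$$
\eps_L^{\rm fine}(p+\delta)\leq2\,\eps_L^{\rm coarse}(p)\ .
$$
\end{thm}

The basic output is $X=Y|_{E(C)}$. Up to a constant factor, the boundary likelihood of $y\in\{\pm1\}^{E(C)}$ is then the Ising partition function
\begin{equation}
\label{eqn:Z}
Z_y(u)=\sum_{\sigma:\ \sigma|_{\partial C}=u}\ \prod_{e\in E(C)}(1+ty_e\sigma_e)\ .
\end{equation}

\begin{thm}
\label{thm:syndrome}
Let $0<p<1/2$. If $Z_y$ and $Z_{y'}$ are proportional, then $y$ and $y'$ have the same syndrome on the faces of $C$.
\end{thm}

\subsection{Application to Decoders}
\label{sec:decoders}

From now on $L$ runs through the multiples of a fixed integer $k$, and thresholds refer to this sequence. For a configuration $\gamma$ on $E(C)$, let $\gamma_v$ be its translate by $v$, extended by $1$ to the whole torus.

\begin{df}
A decoder $D$ is $(r,k)$-forgetful if there are a pattern $\alpha$ on the faces of $C$ and a configuration $\gamma\in\{\pm1\}^{E(C)}$, equal to $1$ on the boundary cycle of $C$ and with $\partial\gamma\not\equiv1$, such that
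\begin{equation}
\label{eqn:forget}
\hol\big(D(\xi)\,D(\xi\,\partial\gamma_v)\,\gamma_v\big)=(1,1)
\end{equation}
for every $v\in(k\Z/L\Z)^2$ and every syndrome $\xi$ that equals $\alpha$ on $v+C$.
\end{df}

In words, the decoder treats the two local syndromes $\alpha$ and $\alpha\,\partial\gamma$ alike, apart from the local correction $\gamma$ that turns one into the other.

\begin{thm}
\label{thm:forget}
For all $r,k$ and every compact interval $I\subset(0,1/2)$, there are $\delta>0$ and $L_0$ such that every $(r,k)$-forgetful decoder on a torus of side $L\geq L_0$ satisfies
$$
\eps_L(p+\delta)\leq2\,\eps_L(D,p)\qquad\text{for all }p\in I\ .
$$
In particular, any sequence of $(r,k)$-forgetful decoders has threshold strictly smaller than $p_c$.
\end{thm}

\begin{proof}
Let $n=r+2k+7$, and let $m$ be the multiple of $k$ in $[n+r+3,\,n+r+2+k]$. Then $m+k\leq2n$. Every large multiple of $k$ is a sum of terms equal to $m$ or $m+k$. A grid with these spacings is an $n$-net contained in $(k\Z/L\Z)^2$.

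Take $X=Y|_{E(C)}$. Put $\psi(y)=y\gamma$ if $\partial y=\alpha$, and $\psi(y)=y$ otherwise. Every pattern on the faces of $C$ is the syndrome of some configuration on $E(C)$, so we can choose $y$ with $\partial y=\alpha$. Then $y$ and $y\gamma$ have the same image under $\psi$ and different syndromes. By Theorem \ref{thm:syndrome}, the experiment is essential at every $p$.

Applying $\psi$ in one cell does not change the syndrome outside that cell. By \eqref{eqn:forget}, it does not change the estimate \eqref{eqn:estimate} either. Doing this in one cell after another shows that the coarse observer can compute $\hat h(Y)$. The fine observer sees all of $Y$. Theorem \ref{thm:main} now gives the inequality. For fixed $r$ there are finitely many pairs $(\alpha,\gamma)$, so one $\delta$ serves for all.

For the last assertion we use $0<p_c\leq1/4$. The lower bound is in \cite{DKLP}. For the upper bound, note that $Y$ can be simulated from $z$ with each edge erased independently with probability $2p$. If $2p>1/2$, bond percolation is supercritical \cite{kesten}, and with probability bounded away from zero the erased edges contain a non-contractible dual cycle. On that event the best guess of $\hol(z)$ is wrong with probability at least $1/2$. Now take $I=[p_c/2,1/4]$. If the decoders succeed at some $p\geq p_c/2$, then $p\in I$ and $p+\delta\leq p_c$. Their threshold is therefore at most $\max(p_c/2,\,p_c-\delta)$.
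\end{proof}

A {\it pre-decoder} of range $R$ is a map $c$ from patterns on the faces of $\Z^2$ to edge configurations, commuting with translations by $k\Z^2$, such that $c(\xi)_e$ depends only on the faces within distance $R$ of $e$. It acts on every large torus. Its {\it residual syndrome} is $\rho(\xi)=\xi\,\partial c(\xi)$. Together with any decoder $M$, it defines the decoder $D(\xi)=c(\xi)\,M(\rho(\xi))$.

\begin{cor}
\label{cor:predecoder}
Suppose that $\rho(\xi)=\rho(\xi')$ for two distinct patterns that differ on finitely many faces. Then there is $p'<p_c$ such that, for every sequence of decoders $M$, the decoders $D$ have threshold at most $p'$.
\end{cor}

\begin{proof}
Choose $r$ so that the faces where $\xi$ and $\xi'$ differ lie in $C$, at distance more than $2R+2$ from $\partial C$. Let $\alpha=\xi|_C$ and $\gamma=c(\xi)c(\xi')$. Then $\gamma$ equals $1$ on every edge farther than $R$ from these faces, and $\partial\gamma=\xi\xi'$.

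Let $\zeta$ be a syndrome on the torus that equals $\alpha$ on $v+C$, and put $\zeta'=\zeta\,\partial\gamma_v$. An edge within distance $R$ of a modified face sees only faces of $v+C$, and the other edges see no change. Hence $c(\zeta)c(\zeta')=\gamma_v$ and $\rho(\zeta)=\rho(\zeta')$. It follows that $D(\zeta)D(\zeta')=\gamma_v$, so $D$ is $(r,k)$-forgetful.
\end{proof}

The hypothesis holds for any pre-decoder that leaves the empty syndrome empty and completely removes some finite set of defects, such as an isolated adjacent pair.

For compression by blocks the answer is exact. Tile the faces by $k\times k$ blocks. Suppose that a block with syndrome $\alpha$ applies a correction $c(\alpha)$ on its interior edges, and sends a message $f(\alpha)$ that determines its residual syndrome $\alpha\,\partial c(\alpha)$. A global algorithm completes the correction from the messages.

\begin{cor}
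Such a scheme can attain the threshold $p_c$ if and only if $f$ is injective. In particular, messages of fixed length must have at least $k^2$ bits.
\end{cor}

\begin{proof}
If $f$ is injective, the global algorithm knows the syndrome and can decode optimally. Suppose that $f(\alpha)=f(\alpha')$ with $\alpha\neq\alpha'$. Then $\gamma=c(\alpha)c(\alpha')$ has syndrome $\alpha\alpha'$, and replacing $\alpha$ by $\alpha'$ in a block multiplies the total correction by $\gamma$. Extend $\alpha$ in any way to the faces of $[-k,k]^2$. This shows that the scheme is $(k,k)$-forgetful.
\end{proof}

Finally we change the noise model on a sparse set. Let $\mathcal E$ be the set of translates of one edge by $k\Z^2$. We say that the edges of $\mathcal E$ are {\it lost} if $Y_e$ is not observed there, as in \cite{SBD}. We say that they are {\it heralded} if, in addition to $Y$, one observes each $\eta_e$, $e\in\mathcal E$, through an independent binary symmetric channel with a fixed flip probability smaller than $1/2$.

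\begin{cor}
For every $k$, losing the edges of $\mathcal E$ strictly lowers the optimal threshold, and heralding them strictly raises it.
\end{cor}

\begin{proof}
Take $r=1$, translate so that an edge $e\in\mathcal E$ lies on the boundary cycle of $C$, and use the net from the proof of Theorem \ref{thm:forget}. For losses, let $X=Y|_{E(C)}$ and let $\psi$ delete $Y_e$. For heralds, let $X$ consist of $Y|_{E(C)}$ and the herald of $e$, and let $\psi$ delete the herald. In both cases, two outputs with the same image under $\psi$ have a likelihood ratio that depends on $z_e$, which is a function of the boundary spins. So both experiments are essential. Losing the remaining edges of $\mathcal E$ can only hurt, and heralding them can only help. The claims follow from Theorem \ref{thm:main} and $0<p_c\leq1/4$.
\end{proof}

\section{Transmission Across an Annulus}
\label{sec:annulus}

In this section $p$ is fixed, $n\geq r+7$ and $B=[-n,n]^2$. The exterior of $B$ will enter only through two functions of the spins on $\partial B$: a weight $w$ and a quantity $g$ to be estimated.

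\begin{prop}
\label{prop:transmission}
Let $w>0$ and $g$ be even real functions on $\{\pm1\}^{\partial B}$, with $g$ not constant. Draw $\sigma\in\{\pm1\}^B$ with probability proportional to $w(\sigma|_{\partial B})$, and put $z_e=\sigma_e$. Observe $Y$ on $E(B)\setminus E(C)$ and the output $X$ of a local experiment in $C$. If $\ell_{x_1}$ and $\ell_{x_2}$ are linearly independent, there is $y\in\{\pm1\}^{E(B)\setminus E(C)}$ such that
$$
\E[g\mid Y=y,\,X=x_1]\neq\E[g\mid Y=y,\,X=x_2]\ .
$$
\end{prop}

\subsection{Three Lemmas}

The first lemma lets us move the dependence of $g$ away from the corners of $B$. We say that a function {\it depends on} $\sigma_v$ if reversing this spin changes its value for some configuration.

\begin{lem}
\label{lem:move}
Let $x,v_1,v_2$ be distinct points of a finite set $N$, and let $w>0$ and $g$ be functions on $\{\pm1\}^N$. For $y\in\{\pm1\}^2$, define functions of the spins in $N\setminus\{x\}$ by
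$$
w_y=\sum_{\sigma_x}w\prod_{i=1}^2(1+ty_i\sigma_x\sigma_{v_i})\ ,\qquad
g_y=\frac1{w_y}\sum_{\sigma_x}wg\prod_{i=1}^2(1+ty_i\sigma_x\sigma_{v_i})\ .
$$
\begin{enumerate}
\item If $g$ depends on $\sigma_x$, then for each $i$ there is $y$ such that $g_y$ depends on $\sigma_{v_i}$.
\item If $g$ depends on $\sigma_v$ for some $v\neq x$, then there is $y$ such that $g_y$ depends on $\sigma_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Given the spins $\sigma$ off $x$, write $w_\pm$ and $g_\pm$ for the values at $\sigma_x=\pm1$. Then
$$
g_y(\sigma)=M_\sigma\big(\kappa^{\,y_1\sigma_{v_1}+y_2\sigma_{v_2}}\big)\ ,\qquad
M_\sigma(\theta)=\frac{\theta w_+g_++w_-g_-}{\theta w_++w_-}\ .
$$
For the first claim, choose $\sigma$ with $g_+\neq g_-$, so that $M_\sigma$ is strictly monotone. Suppose that no $g_y$ depends on $\sigma_{v_i}$. Taking $y_1\sigma_{v_1}=y_2\sigma_{v_2}=\pm1$ gives
$$
M_\sigma(\kappa^2)=M_{\sigma^{v_i}}(1)=M_\sigma(\kappa^{-2})\ ,
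$$
a contradiction.

For the second claim, suppose first that $v\in\{v_1,v_2\}$. If $g$ depends on $\sigma_x$, the first claim applies. If it does not, then $g_y=g$. Suppose now that $v\notin\{v_1,v_2\}$ and that no $g_y$ depends on $\sigma_v$. Then, for every $\sigma$, the fractional linear functions $M_\sigma$ and $M_{\sigma^v}$ agree at $\kappa^{-2}$, $1$ and $\kappa^2$, hence everywhere. Letting $\theta\to\infty$ and $\theta\to0$ shows that $g$ does not depend on $\sigma_v$.
\end{proof}

The second lemma produces connected subgraphs with prescribed parities. It is a variant of Catlin's notion of a collapsible graph \cite{catlin}. A family of faces is {\it connected} if any two of its members are joined by a chain of members in which consecutive faces share an edge. The {\it odd set} of a graph is its set of vertices of odd degree.

\begin{lem}
\label{lem:parity}
Let $\mathcal F$ be a finite connected family of faces of $\Z^2$, with vertex set $U$. Let $f_0$ be a face with consecutive vertices $u_1,u_2,u_3,u_4$, where $u_1u_2$ is an edge of a face of $\mathcal F$ and $u_3,u_4\notin U$. Then for every $T\subset U$ of even size, there is a connected graph on $U\cup\{u_3,u_4\}$ with odd set $T$ that uses only edges of faces in $\mathcal F\cup\{f_0\}$.
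\end{lem}

\begin{proof}
Order $\mathcal F$ so that the first face contains $u_1u_2$ and each later face shares an edge with an earlier one. Let $U_0=\{u_1,u_2\}$, and let $U_j$ be the vertex set of the first $j$ faces. We prove the statement with $U_j$ in place of $U$, by induction on $j$. For $j=0$, use the four edges of $f_0$ if $T=\emptyset$, and the three edges other than $u_1u_2$ if $T=U_0$.

The $j$-th face adds at most two vertices. If it adds a single vertex $x$, then $x$ has two neighbors in $U_{j-1}$ on this face. Use one of these two edges if $x\in T$, and both if $x\notin T$. If it adds two vertices $x,x'$, they are adjacent, and they have neighbors $v,v'\in U_{j-1}$ on this face. Use the following edges:
$$
\begin{array}{c|c|c|c|c}
T\cap\{x,x'\}&\{x,x'\}&\{x\}&\{x'\}&\emptyset\\ \hline
\text{edges}&xv,\ x'v'&xx',\ x'v'&xx',\ xv&xv,\ xx',\ x'v'
\end{array}
$$
In every case the new vertices have the required parities and are connected to $U_{j-1}$. The vertices of $U_{j-1}$ whose parity is still wrong form a set of even size, to which we apply the induction hypothesis.
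\end{proof}

The third lemma is the geometric input. Let $Q=[-r-1,r+1]^2$. Let $B'$ be $B$ without the vertices $(j,n)$, $-n\leq j\leq2$. Its boundary cycle has vertex set
$$
\partial B'=(\partial B\cap B')\cup\{(j,n-1):-n\leq j\leq3\}\ .
$$
Let $\mathcal A$ be the subgraph of $\Z^2$ induced on $B'\setminus C$, and let $b=(0,n-1)$.

\begin{lem}
\label{lem:geometry}
Let $a$ be a vertex of $\partial Q$ that is not a corner, and put $K=(\partial B'\cup\partial Q)\setminus\{a,b\}$. There is a simple path $P$ in $\mathcal A$ from $b$ to $a$ with the following property. For every $T\subset K$ of even size, $\mathcal A$ has a connected subgraph that contains $K$, shares no vertex with $P$, and has odd set $T$.
\end{lem}

\begin{proof}
Suppose that the first coordinate of $a$ is non-negative. In the other case, exchange left and right in the choice of $P$, of the corridor and of $f_0$ below.

Let $P$ go straight down from $b$ to $(0,r+3)$, follow the right half of the boundary of $[-r-3,r+3]^2$ to the point at distance $2$ from $a$ along the outward normal, and then go straight to $a$. All its vertices have non-negative first coordinate.

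The faces of $B'$ that touch $\partial B'$ form a cyclic chain. The path meets only the two that contain $b$. The others form a connected family covering $\partial B'\setminus\{b\}$. Likewise, the faces outside $Q$ that touch $\partial Q$ form a cyclic chain, and $P$ meets only the two that contain $a$. The others form a connected family covering $\partial Q\setminus\{a\}$. Join these two families by the corridor of faces
$$
[j,j+1]\times[0,1]\ ,\qquad -n\leq j\leq-r-2\ ,
$$
and call the resulting family $\mathcal F$. It is connected, covers $K$ and avoids $P$. Since $n\geq r+7$, the two upper vertices of $f_0=[-r-5,-r-4]\times[1,2]$ belong to no face of $\mathcal F$, and $f_0$ avoids $P$. The conclusion follows from Lemma \ref{lem:parity}.
\end{proof}

\subsection{The Two-Replica Expansion}

\begin{proof}[Proof of Proposition \ref{prop:transmission}]
We fix $y$ on some edges near $C$ and near $\partial B$, and then let it vary on $\mathcal A$.

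{\it Step 1: the inner boundary.} Set $y_e=1$ on the edges that join $\partial C$ to $\partial Q$. Summing over the spins of $C$ replaces $\ell_{x_i}$, up to a constant, by
$$
\phi_i(u)=\sum_{\sigma\in\{\pm1\}^{\partial C}}\ell_{x_i}(\sigma)
\prod_{\substack{v\in\partial C,\ v'\in\partial Q\\ v\sim v'}}(1+t\sigma_vu_{v'})\ ,
\qquad u\in\{\pm1\}^{\partial Q}\ .
$$
The functions $\phi_i$ are even and positive, and they do not depend on the corner spins of $Q$. Each vertex of $\partial C$ has one or two neighbors in $\partial Q$, and different vertices have different neighbors. So $\ell\mapsto\phi$ is a tensor product of linear maps, one for each vertex of $\partial C$, and each of these is injective because $t\neq0$. Therefore $\phi_1/\phi_2$ is not constant. It depends on $u_a$ for some $a\in\partial Q$ that is not a corner.

{\it Step 2: the outer boundary.} The function $g$ depends on some spin of $\partial B$. After applying a symmetry of the square to all the data, we may assume that this is the spin at $(j_0,n)$ with $j_0\leq0$.

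Sum out the spins at $(j,n)$ for $j=-n,\dots,2$, in this order. When its turn comes, each of these vertices has two remaining edges, one to the right and one downward. We choose $y$ on these two edges by Lemma \ref{lem:move}. For $j<j_0$, part 2 keeps the dependence on $(j_0,n)$. For $j_0\leq j<0$, part 1 moves it one step to the right. For $j=0$, part 1 moves it down to $b$. For $j=1,2$, part 2 keeps it at $b$. We obtain even functions $w'>0$ and $g'$ on $\{\pm1\}^{\partial B'}$ such that $g'$ depends on the spin at $b$.

{\it Step 3: two replicas.} It remains to choose $y$ on the edges of $\mathcal A$. For a spin configuration $\sigma$ on $\mathcal A$, write $s$ and $u$ for its restrictions to $\partial B'$ and $\partial Q$. The two conditional expectations are $A_i(y)/m_i(y)$, where
$$
m_i(y)=\sum_\sigma w'(s)\phi_i(u)\prod_{e\in\mathcal A}(1+ty_e\sigma_e)
$$
and $A_i(y)$ is the same sum with an additional factor $g'(s)$. Put
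$$
F(s,s')=w'(s)w'(s')\big(g'(s)-g'(s')\big)\ ,\qquad
\Phi(u,u')=\phi_1(u)\phi_2(u')-\phi_2(u)\phi_1(u')\ .
$$
Both functions are antisymmetric, and even in each argument. We have
\begin{equation}
\label{eqn:replica}
2(A_1m_2-A_2m_1)=\sum_{\sigma,\sigma'}F(s,s')\Phi(u,u')\prod_{e\in\mathcal A}(1+ty_e\sigma_e)(1+ty_e\sigma'_e)\ .
\end{equation}
We must show that this function of $y$ is not identically zero. Write $\sigma'=\sigma\tau$. Since $y_e^2=1$,
$$
(1+ty_e\sigma_e)(1+ty_e\sigma'_e)=(1+t^2\tau_e)+ty_e\sigma_e(1+\tau_e)\ .
$$
For a set $S$ of edges with odd set $O(S)$, the coefficient of $\prod_{e\in S}y_e$ in \eqref{eqn:replica} is therefore
\begin{equation}
\label{eqn:coefficient}
t^{|S|}\sum_{\sigma,\tau}F(s,s')\Phi(u,u')\,\sigma_{O(S)}\prod_{e\in S}(1+\tau_e)\prod_{e\notin S}(1+t^2\tau_e)\ .
\end{equation}
Only those $\tau$ that are constant on each component of $S$ contribute. It suffices to find one $S$ for which \eqref{eqn:coefficient} is not zero.

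{\it Step 4: the choice of $S$.} By Step 2, the function $s\mapsto F(s,s^b)$ is not identically zero. It is even, and it changes sign when the spin at $b$ is reversed. Hence there is a set $T_1\subset\partial B'\setminus\{b\}$ of odd size such that
$$
\widehat F=\sum_sF(s,s^b)\,s_{T_1\cup\{b\}}\neq0\ .
$$
In the same way, Step 1 gives a set $T_2\subset\partial Q\setminus\{a\}$ of odd size such that
$$
\widehat\Phi=\sum_u\Phi(u,u^a)\,u_{T_2\cup\{a\}}\neq0\ .
$$
Apply Lemma \ref{lem:geometry} with $T=T_1\cup T_2$. Let $S$ be the union of the path $P$ and the connected subgraph that the lemma provides. Then $O(S)=T_1\cup T_2\cup\{a,b\}$.

In \eqref{eqn:coefficient}, $\tau$ is constant on $P$ and constant on $K$. If the two constants are equal, then $s'=\pm s$ and $F(s,s')=0$. If they are opposite, then $s'=\pm s^b$ and $u'=\pm u^a$. In that case the summand is
$$
F(s,s^b)\,\Phi(u,u^a)\,\sigma_{O(S)}
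$$
times a positive factor that depends only on $\tau$. Summing over $\sigma$ and $\tau$ shows that \eqref{eqn:coefficient} is a positive multiple of $\widehat F\,\widehat\Phi$, which is not zero.
\end{proof}

\section{The Threshold Inequality from a Differential Inequality}
\label{sec:differential}

In this section we prove Theorem \ref{thm:main}. Choose a compact interval $I'\subset(0,1/2)$ that contains $I$ in its interior and on which the experiment is essential. Constants may depend on $I'$, $n$ and the experiment. They do not depend on $L$ or on the net.

We interpolate between the two observers. Independently of everything else, mark each cell fine with probability $\lambda$ and coarse otherwise. The observer sees the marks, $X_v$ in the fine cells, $\psi(X_v)$ in the coarse cells, and $Y$ outside the cells. Let $\pi\in\R^4$ be the posterior distribution of $\hol(z)$, and set
$$
\Theta(p,\lambda)=\E|\pi|^2\ ,
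$$
where $|\cdot|$ is the Euclidean norm. This is a smooth function of $(p,\lambda)$. The observer's smallest probability of error is $\eps=1-\E\max_h\pi_h$. Since $(\max_h\pi_h)^2\leq|\pi|^2\leq\max_h\pi_h$,
\begin{equation}
\label{eqn:error}
\eps\leq1-\Theta\leq2\eps\ .
\end{equation}

Both derivatives of $\Theta$ will be compared with the same local quantity. Fix $v\in\mathcal N$ and let $B_v=v+B$. Let $\mathcal G_v$ be the data outside $B_v$: the marks and observations of the other cells, and the observed $Y_e$ with $e\notin E(B_v)$. By the definition of a net, no other cell contains an edge that touches $B_v$.

\begin{lem}
\label{lem:exterior}
Given $\mathcal G_v$, the law of the spins on $B_v$ is proportional to $w_v(\sigma|_{\partial B_v})$, where $w_v$ is an even probability vector. The conditional distribution of $\hol(z)$ given $\mathcal G_v$ and these spins is an even function $g_v$ of $\sigma|_{\partial B_v}$, with values in $\R^4$. There is $c_0>0$ such that $\min w_v\geq c_0$ for all $p\in I'$.
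\end{lem}

\begin{proof}
Reversing one spin of $B_v$, together with $z$ on the four edges at that vertex, preserves the prior law and $\hol(z)$. If the vertex is interior, the likelihood of $\mathcal G_v$ does not change. This gives the first two claims, evenness being due to the random global sign. If the vertex is in $\partial B_v$, at most two of the four edges lie outside $E(B_v)$, and they belong to no cell. The likelihood then changes by a factor between $\kappa^{-2}$ and $\kappa^2$. As $|\partial B_v|=8n$, we get $\min w_v\geq(2\kappa^2)^{-8n}$.
\end{proof}

Put
$$
\bar g_v=\sum_sw_v(s)g_v(s)\ ,\qquad V_v=\sum_sw_v(s)\,|g_v(s)-\bar g_v|^2\ .
$$

\begin{lem}
\label{lem:noise}
There is a constant $K_1$ such that $|\partial_p\Theta|\leq K_1\sum_{v\in\mathcal N}\E V_v$ on $I'\times[0,1]$.
\end{lem}

\begin{proof}
Give each edge its own parameter $p_e$, so that $\partial_p=\sum_e\partial_{p_e}$. Fix $v$ and $e\in E(B_v)$. The law of $\mathcal G_v$ and the functions $w_v,g_v$ do not depend on $p_e$.

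Let $\Lambda_o(s)$ be the probability that the data inside $B_v$, including the mark, take the value $o$, given the boundary spins $s$. It is a linear combination of $p_e$ and $1-p_e$ with non-negative coefficients. Hence $|\partial_{p_e}\Lambda_o|\leq\Lambda_o/p$. Define
$$
m_o=\sum_sw_v\Lambda_o\ ,\qquad A_o=\sum_sw_v(g_v-\bar g_v)\Lambda_o\ ,\qquad
q_o=\sum_sw_v|g_v-\bar g_v|\Lambda_o\ .
$$
Since $\sum_oA_o=0$,
$$
\Theta=\E|\bar g_v|^2+\E\sum_o\frac{|A_o|^2}{m_o}\ ,
$$
where values $o$ of probability zero are omitted. We have $|A_o|\leq q_o$, $|\partial_{p_e}A_o|\leq q_o/p$ and $|\partial_{p_e}m_o|\leq m_o/p$. By the Cauchy--Schwarz inequality,
$$
\Big|\partial_{p_e}\frac{|A_o|^2}{m_o}\Big|\leq\frac3p\,\frac{q_o^2}{m_o}
\leq\frac3p\sum_sw_v|g_v-\bar g_v|^2\Lambda_o\ .
$$
Summing over $o$ gives $|\partial_{p_e}\Theta|\leq3\,\E V_v/p$. Every edge lies in some $E(B_v)$, and the lemma follows.
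\end{proof}

\begin{lem}
\label{lem:gain}
There is $c_1>0$ such that $\partial_\lambda\Theta\geq c_1\sum_{v\in\mathcal N}\E V_v$ on $I'\times[0,1]$.
\end{lem}

\begin{proof}
In the setting of Proposition \ref{prop:transmission}, with $g$ real, define
$$
G_{p,w}(g)=\E\Big(\E[g\mid Y,X]-\E[g\mid Y,\psi(X)]\Big)^2\ .
$$
This is a quadratic form in $g$ that does not change when a constant is added to $g$. It is continuous in $(p,w,g)$, because the set of outputs of positive probability does not depend on $p\in I'$ or on $w>0$. By Proposition \ref{prop:transmission}, it is positive whenever $g$ is even and not constant.

The triples $(p,w,g)$ with $p\in I'$, $w$ an even probability vector with $\min w\geq c_0$, and $g$ even with mean $0$ and variance $1$ under $w$, form a compact set. Hence there is $c_1>0$ such that
\begin{equation}
\label{eqn:coercive}
G_{p,w}(g)\geq c_1\Var_w(g)
\end{equation}
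for all such $p$ and $w$ and all even $g$.

Now give each cell its own parameter $\lambda_v$. The function $\Theta$ is affine in $\lambda_v$, and its slope is the increase of $\E|\pi|^2$ when the cell at $v$ is changed from coarse to fine. Condition on $\mathcal G_v$ and use Lemma \ref{lem:exterior}. By the orthogonality of martingale increments, the increase is the expectation of the sum of $G_{p,w_v}$ over the four coordinates of $g_v$. By \eqref{eqn:coercive}, it is at least $c_1\E V_v$. It remains to sum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $0<\delta\leq c_1/K_1$ so small that $I+[0,\delta]\subset I'$. For $p\in I$ and $0\leq\lambda\leq1$, the last two lemmas give
$$
\frac{d}{d\lambda}\,\Theta(p+\lambda\delta,\lambda)\geq(c_1-\delta K_1)\sum_{v\in\mathcal N}\E V_v\geq0\ .
$$
Thus $\Theta(p+\delta,1)\geq\Theta(p,0)$. By \eqref{eqn:error},
$$
\eps_L^{\rm fine}(p+\delta)\leq1-\Theta(p+\delta,1)\leq1-\Theta(p,0)\leq2\,\eps_L^{\rm coarse}(p)\ .\qedhere
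$$
\end{proof}

\section{Properties of the Boundary Likelihood}
\label{sec:likelihood}

Theorem \ref{thm:syndrome} is an inverse problem: it asks for the frustration inside a box from the partition function with prescribed boundary spins. We solve it by removing one layer at a time, as is done for planar electrical networks \cite{CIM} and for planar ferromagnets \cite{GP}. Here the couplings have both signs but equal magnitude, and this makes each step elementary. For the induction we prove a slightly stronger statement. Define $Z_y^R$ by \eqref{eqn:Z} with a rectangle $R$ in place of $C$.

\begin{prop}
Let $R$ be a rectangle with sides of length at least $1$, and let $0<t<1$. If $Z^R_y$ and $Z^R_{y'}$ are proportional, then $y=y'$ on the boundary cycle of $R$, and $\partial y=\partial y'$ on the faces of $R$.
\end{prop}

\begin{proof}
If $R$ has no interior vertex, then
$$
\log Z_y^R(u)={\rm const}+\frac{\log\kappa}2\sum_{e\in E(R)}y_eu_e\ .
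$$
The functions $u\mapsto u_e$ are distinct non-trivial characters, so $y=y'$. We now assume that $R$ has an interior vertex, and argue by induction on its height.

A vertex $v\in\partial R$ has two neighbors $v_1,v_2$ on the boundary cycle. It has at most one other neighbor, which is interior. Fix the other boundary spins. The ratio of the values of $Z_y^R$ at $u_v=1$ and $u_v=-1$ is
$$
\kappa^{\,y_{vv_1}u_{v_1}+y_{vv_2}u_{v_2}}\ \theta_y\ .
$$
Here $\theta_y=1$ if $v$ is a corner. Otherwise $\theta_y$ is a weighted average of $\kappa$ and $\kappa^{-1}$ with positive weights. In both cases $\kappa^{-1}<\theta_y<\kappa$. If $y$ and $y'$ differed on $vv_1$ or $vv_2$, we could choose $u_{v_1},u_{v_2}$ so that the two exponents differ by at least $2$. The two ratios would then be different, contrary to the assumption. So $y=y'$ on the boundary cycle.

Let $R'$ be $R$ without its top row. Let $e_1,\dots,e_m$ be the vertical edges that join the non-corner vertices of the top row to the interior. Reversing $y'$ on the four edges at an interior vertex changes neither $Z^R_{y'}$, nor $\partial y'$, nor $y'$ on the boundary cycle. Using such moves at the lower ends of the $e_j$, we may assume that $y'_{e_j}=y_{e_j}$ for all $j$.

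Divide $Z_y^R$ and $Z_{y'}^R$ by the common factors that come from the top edges and from the vertical edges at the two top corners. What remains of $Z_y^R$ is
$$
\sum_{\sigma_1,\dots,\sigma_m}\ \prod_{j=1}^m(1+ty_{e_j}u_j\sigma_j)\ Z_y^{R'}(\sigma_1,\dots,\sigma_m,u')\ ,
$$
where $u_j$ and $\sigma_j$ are the spins at the upper and lower ends of $e_j$, and $u'$ stands for the other boundary spins of $R'$. The same formula, with the same product, holds for $y'$. Each matrix $(1+ty_{e_j}u\sigma)_{u,\sigma}$ is invertible. Therefore $Z_y^{R'}$ and $Z_{y'}^{R'}$ are proportional.

By induction, $y$ and $y'$ have the same syndrome in $R'$ and agree on its boundary cycle. They now agree on all four edges of each face in the top row of $R$, which completes the proof.
\end{proof}

We end by noting that Theorems \ref{thm:syndrome} and \ref{thm:forget} depend on the lattice. Replace every edge of the torus by two parallel edges, and count the two-sided region between them as a face. On such a pair, the observations $(1,-1)$ and $(-1,1)$ have different syndromes, since they differ on the two adjacent square faces. Both have likelihood $(1-t^2)/4$, whatever the spins. The posterior law of $\hol(z)$ is therefore the same in the two cases. On this lattice an optimal decoder can merge two distinct local syndromes at no cost.

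\end{document}
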